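\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{rmk}[equation]{Remark}
\def\on{\operatorname}
\def\w{\wedge}
\def\b{\beta}
\def\Z{\mathbb Z}
\def\F{\mathbb F_2}
\def\E{\mathcal E}
\def\Mb{\overline M}
\def\sq{\on{Sq}}
\def\tmf{\on{tmf}}
\def\tr{\on{tr}}
\def\res{\on{res}}

\begin{document}
\title[Real orientations and $\tmf(3)_*(RP^\infty)$]{Real orientations and the $\tmf(3)$-homology of $RP^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Mahowald determined $\tmf(3)_*(RP^\infty)$, where $\tmf(3)=X\w\tmf$ for a 10-cell complex $X$, by machine-assisted Ext calculations. We prove their theorem by hand, starting from the 2-series of the $C_2$-spectrum $\tmf_1(3)$. We also give a short proof of the theorem of Carrick, Hill, and Ravenel that $X\w\tmf$ is the ring spectrum $\tmf_0(3)$.
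\end{abstract}
\maketitle

\section{Introduction}

In \cite{DM}, Davis and Mahowald take $X\w\tmf$, for a certain 10-cell complex $X$, as a connective model $\tmf(3)$ for the level 3 theory of \cite{MR}. They show that it is a ring spectrum. Their main calculation, \cite[Theorem 5.1]{DM}, gives $\tmf(3)_*(RP^\infty)$ along with actions of $\eta$, $\nu$, and $v_2^8$. Its proof combines an eight-stage resolution over $A_2$, several auxiliary spectral sequences, and Bruner's software, and we know of no other. Here we read the groups off from one spectral sequence, whose differentials all follow from two known ones by the Leibniz rule. No Ext group is computed, and no machine is used.

In Section \ref{Esec} we recall the $C_2$-spectrum $E=\tmf_1(3)$ of Hill and Meier \cite{HM}, whose fixed point spectrum is $T=\tmf_0(3)$. We observe that the map from $T$ to the geometric fixed points of $E$ factors through $H\F$. Each of the next two sections combines this observation with a dimension count.

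In Section \ref{Xsec} we prove that $X\w\tmf\simeq T$. This is a theorem of Carrick, Hill, and Ravenel \cite{CHR}, who obtain it by computing the comodule $H_*T$ with their homological slice spectral sequence. We need only an upper bound for its Poincar\'e series.

In Section \ref{Bsec} we give $RP^\infty$ an involution for which it is a Real circle bundle over $CP^\infty$, compute its $E$-homology, and then recover $T_*(RP^\infty)$ as a subgroup. This $C_2$-space was used by Hu and Kriz \cite{HK}. Guo, Morris, Waugh, and Yang \cite{GMWY} compute its connective Real $K$-homology with a different filtration, and propose the calculation at greater heights. The use of the 2-series to control differentials has a precedent in work of Kitchloo, Lorman, and Wilson on $ER(2)^*(RP^\infty)$ \cite{KW,KLW}.

In Section \ref{Psec} we state and prove the theorem of Davis and Mahowald, as Theorem \ref{main}. Every hidden extension is settled by finding the kernel of the transfer. This way of finding extensions is familiar from \cite{HHR2}, and a similar argument appears in \cite{CH}.

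From \cite{DM} we take only the definition of $X$. We treat every complex fitting that definition, and do not repeat the construction of one. The classes in \cite{DM} also carry a second index, their height in a chart. Remark \ref{dict} recovers these numbers from our description.

\section{The $C_2$-spectrum $\tmf_1(3)$}\label{Esec}

Everything is localized at 2, and $H^*$ denotes mod 2 cohomology unless coefficients are shown. We write $A$ for the Steenrod algebra and $A_2$ for the subalgebra generated by $\sq^1$, $\sq^2$, and $\sq^4$. Let $\sigma$ be the sign representation of $C_2$, let $\rho=1+\sigma$, and let $a$ be the Euler class, of degree $-\sigma$. A $C_2$-spectrum $Z$ has equivariant homotopy groups $\pi_VZ$, underlying spectrum $Z^e$, and geometric fixed points $\Phi Z$, with $\pi_N\Phi Z=\on{colim}_q\pi_{N-q\sigma}Z$. The cofibration $C_{2+}\to S^0\to S^\sigma$ gives an exact sequence
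\begin{equation}\label{les}
\pi_{V+1-\sigma}Z\xrightarrow{\res}\pi_{|V|}Z^e\xrightarrow{\tr}\pi_VZ\xrightarrow{a}\pi_{V-\sigma}Z.
\end{equation}

Call $Z$ \emph{strongly even} if, for all $n$, we have $\pi_{n\rho-1}Z=0=\pi_{2n-1}Z^e$ and restriction maps $\pi_{n\rho}Z$ isomorphically to $\Pi_n=\pi_{2n}Z^e$. Then the odd slices of $Z$ vanish, and its $2n$-slice is $\Sigma^{n\rho}H\underline{\Pi_n}$ \cite[\S2.4]{HM}. The slice spectral sequence, whose pages we denote by $\E_*$, converges strongly and respects pairings \cite{HHR,U}.

Assume also that $Z$ is connective. We say that a class from the $2n$-slice has \emph{index} $(n,r,s)$ if its degree is $n\rho+r(1-\sigma)-s\sigma$. When $r+s\ge0$, the group $\E_2^{n,r,s}$ is the $r$th homology of the cellular chain complex of $S^{(r+s)\sigma}$. This is $\Pi_n\xleftarrow2\Pi_n\xleftarrow0\Pi_n\xleftarrow2\cdots$, in degrees $0$ through $r+s$. So the group vanishes unless $r,s\ge0$, and then
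\begin{equation}\label{E2}
\E_2^{n,r,s}=\begin{cases}\Pi_n& r\text{ even},\ s=0,\\ \Pi_n/2& r\text{ even},\ s>0,\\ \{m\in\Pi_n:2m=0\}& r\text{ odd}.\end{cases}
\end{equation}
The classes $a$ and $u=u_{2\sigma}$, of indices $(0,0,1)$ and $(0,2,0)$, act by the evident maps. The differential $d_{2m+1}$ adds $(m,-m-1,2m+1)$ to the index, so the region $r+s\ge0$ is closed under differentials.

We describe $\E_\infty$ only in degrees $p-q\sigma$ with $q\ge0$, which lie entirely in this region. The class detecting a homotopy element is called its \emph{leading term}. An element of degree $n\rho+r(1-\sigma)$ restricts to its component with $s=0$, regarded as an element of $\Pi_n$. An index lies in an integer degree exactly when $n=r+s$, and the stem is then $2r+s$.

The following known facts about $E=\tmf_1(3)$ and $T=E^{C_2}=\tmf_0(3)$ are our input.

\begin{thm}\label{input}
\begin{enumerate}[(a)]
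\item {\rm(\cite[\S2.4, Corollary 4.17]{HM}, \cite{HL})} $E$ is a connective, strongly even, Real oriented commutative ring spectrum, and $\pi_{n\rho-2}E=0$ for all $n$. The spectrum $T$ is a commutative $\tmf$-algebra.
\item {\rm(\cite{LN,Ma})} Write the $2$-series as $[2](\xi)=\sum c_j\xi^{j+1}$, and put $v_1=c_1$ and $v_2=c_3$. Then $\pi_*E^e=\Z_{(2)}[v_1,v_2]$. Also $H^*E^e=A/\!/\Lambda(Q_0,Q_1,Q_2)$ and $H^*\tmf=A/\!/A_2$.
\item {\rm(\cite{HK}, \cite[Theorem 9.9]{HHR}, \cite[\S4]{HM})} For $E$, the differentials on $\E_2=\Z_{(2)}[v_1,v_2,a,u]/(2a)$ are generated by
$$d_3(u)=a^3v_1,\qquad d_7(u^2)=a^7v_2.$$
Thus $\E_\infty$ is the subring of $\E_2/(a^3v_1,a^7v_2)$ generated by $a$, $v_1$, $v_2$, $u^4$, $u^2v_1$, $2u$, $2u^2$, and $2u^3$.
\item {\rm(\cite{LSWX})} The Hopf maps have images $\eta=av_1$ and $\nu=a^3v_2$ in $\pi_*T$.
\end{enumerate}
\end{thm}

Fix homotopy elements $[u^4]$ and $[u^2v_1]$ with the indicated leading terms. If $f$ is a monomial in $v_1$ and $v_2$, and either $k$ is even or $v_1$ divides $f$, let $[u^{2k}f]$ be the corresponding product of $v_1$'s, $v_2$'s, $[u^4]$'s, and at most one $[u^2v_1]$. It restricts to $f$. The periodicity element called $v_2^8$ in \cite{DM} is here $D=[u^{12}v_2^8]\in\pi_{48}T$.

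From (c) we read off the following groups, where $\Z$ stands for $\Z_{(2)}$.
\begin{equation}\label{low}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccccccc}
N&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
\pi_NT&\Z&\F&\F&\F&\Z&0&\F&0&\Z^2&\F^2&\F^2&0&\Z^3&0
\end{array}
\end{equation}
The groups in stems 1, 2, and 3 are generated by $\eta$, $\eta^2$, and $\nu$. Multiplication by $\eta$ maps $\pi_9T$ isomorphically to $\pi_{10}T$. Restriction maps $\pi_{12}T$ isomorphically to $2\pi_{12}E^e$, so $\tr:\pi_{12}E^e\to\pi_{12}T$ is an isomorphism.

The transfer of 1 in degree 0 is 2. In degree $1-\sigma$ it is $a^2v_1$, by (\ref{les}), since this element generates $\pi_{1-\sigma}E=\F$ and is killed by $a$. Hence, for an element $z$ of degree $V$ in any $E$-module,
\begin{equation}\label{frob}
2z=\tr(\res z)\ \text{ in degree }V,\qquad a^2v_1z=\tr(\res z)\ \text{ in degree }V+1-\sigma.
\end{equation}

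Let $\iota:T\to H\F$ be the generator of $H^0T$. It is the map on fixed points induced by the ring map $E\to H\underline{\F}$, and it factors through $\res:T\to E^e$.

\begin{lem}\label{key}
We have $\Phi E\simeq\bigvee_{k\ge0}\Sigma^{8k}H\F$, and the natural map $\varphi:T\to\Phi E$ factors through $\iota$. Moreover $\sq^1\iota=\sq^2\iota=\sq^4\iota=0$.
\end{lem}

\begin{proof}
Inverting $a$ in \ref{input}(c) gives $\pi_*\Phi E=\F[u^4/a^8]$. The generator maps to $z^8$ in $\pi_*\Phi H\underline{\F}=\F[z]$, where $|z|=1$. So $\Phi H\underline{\F}$ is a free $\Phi E$-module on $1,z,\dots,z^7$, and $\Phi E\to\Phi H\underline{\F}$ has a left inverse. Thus $\Phi E$ is a retract of an $H\F$-module, which gives the splitting. Also $\varphi$ is the composite $T\xrightarrow{\iota}H\F\to\Phi H\underline{\F}\to\Phi E$.

By (\ref{low}), $T$ can be built from $S^0$ by attaching 4-cells along multiples of $2\nu$, and then cells of higher dimension. This gives the last assertion.
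\end{proof}

\section{The 10-cell model}\label{Xsec}

We recall the definition of $X$ from \cite{DM}. Let $Y$ be a 9-cell complex whose cohomology has a basis $e_0,e_2,e_3,e_4,e_6,e_7,e_8,e_9,e_{10}$, obtained by applying to $e_0$ the operations
$$1,\ \sq^2,\ \sq^3,\ \sq^4,\ \sq^4\sq^2,\ \sq^5\sq^2,\ \sq^6\sq^2,\ \sq^6\sq^3,\ \sq^7\sq^3.$$
Let $\alpha:\Sigma^3Y\to S^0$ restrict to $2\nu$ on the bottom cell, and let $X$ be the cofiber of $\alpha$.

\begin{thm}\label{Xthm}
For any such $X$, there is an equivalence of $\tmf$-modules $X\w\tmf\simeq T$. In particular, $X\w\tmf$ is a commutative ring spectrum.
\end{thm}

\begin{proof}
\emph{The unit of $T$ extends over $X$.} Since $2\nu=0$ in $\pi_3T$, it is enough to show that restriction to the bottom cell is injective on $[\Sigma^3Y,T]$. The Adem relations give
$$\sq^2e_6=e_8,\qquad \sq^3e_7=e_{10},\qquad Q_2e_3=e_{10}.$$
The integral cohomology of $Y$ is $\Z$ in degrees 0, 4, 8, is $\Z/2$ in degrees 3, 7, 10, and is otherwise 0. By (\ref{low}), the Atiyah--Hirzebruch groups $H^p(Y;\pi_{p+3}T)$ with $p>0$ vanish unless $p=3$, 6, or 7. We show that nothing survives in these three.

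For $p=6$, the differential $d_2=\eta\sq^2$ is injective. For the other two we use the map of spectral sequences induced by $\tr:E^e\to T$. It is an isomorphism on $H^{10}(Y;\pi_{12})=\F\{v_1^6,v_1^3v_2,v_2^2\}e_{10}$.

In the spectral sequence for $E^e$, we have $d_3(me_7)=v_1me_{10}$ for $m\in\pi_{10}E^e$, since the first $k$-invariant is $v_1$ times the integral $\sq^3$. So $d_3$ has rank 2 on $H^7(Y;\pi_{10}T)=\F^2$, and is injective.

Still for $E^e$, the class $v_2e_3$ survives to the seventh page, because $H^6(Y;\Z)=0$ and $H^8(Y;\Z)$ is torsion-free. The first $k$-invariant of the connective Morava $K$-theory $E^e/(2,v_1)$ is $v_2Q_2$, so $d_7(v_2e_3)=v_2^2e_{10}$. The transfer of the target is nonzero on the seventh page for $T$, since the only earlier differential into its group is the $d_3$ just found. Hence the generator of $H^3(Y;\pi_6T)=\F$ supports a nonzero $d_7$.

We obtain $X\to T$, and from it a $\tmf$-module map $f:X\w\tmf\to T$.

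\emph{The map $f^*$ is onto in cohomology.} The $A$-module $H^*(X\w\tmf)\approx A\otimes_{A_2}H^*X$ is generated by its classes of degrees 0 and 4. The first is $f^*\iota$. The 4-cell of $X$ determines an element of $\pi_4(T/S^0)=H_4(T;\Z)$ whose boundary $2\nu$ generates the kernel of $\pi_3S^0\to\pi_3T$. This element is therefore not divisible by 2, and so $f^*$ is onto in degree 4 as well.

\emph{The source of $f^*$ is no larger than its target.} Write $p(-)$ for the Poincar\'e series of mod 2 cohomology, and compare series coefficientwise. Let $I$ be the series of the image of $\varphi^*$. The cofibration $E_{hC_2}\to T\xrightarrow{\varphi}\Phi E$ gives
$$p(T)=I+p(E_{hC_2})-t^{-1}\bigl(p(\Phi E)-I\bigr).$$
By Lemma \ref{key}, the image of $\varphi^*$ lies in $A\iota$, which is a quotient of $A/\!/A_2$. So $I\le p(\tmf)$. The series of $A_2$ is $(1+t)(1+t^2)(1+t^4)(1+t^3)(1+t^6)(1+t^7)$. The homotopy orbit spectral sequence and Lemma \ref{key} then give
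\begin{align*}
p(E_{hC_2})&\le\frac{p(E^e)}{1-t}=p(\tmf)\,\frac{(1+t^2)(1+t^4)(1+t^6)}{1-t},\\
p(\Phi E)&=\frac{p(H\F)}{1-t^8}=p(\tmf)\,\frac{(1+t^3)(1+t^6)(1+t^7)}{1-t}.
\end{align*}
Consequently
\begin{align*}
p(T)&\le p(\tmf)\Bigl(1+t^{-1}+(1+t^6)\,\frac{1+t^4-t^{-1}-t^9}{1-t}\Bigr)\\
&=p(\tmf)\,(1+t^4+t^6+t^7+t^8+t^{10}+t^{11}+t^{12}+t^{13}+t^{14}),
\end{align*}
which is $p(X\w\tmf)$. Thus $f^*$ is an isomorphism. Both spectra are connective and of finite type, so $f$ is an equivalence.
\end{proof}

\section{A model of $RP^\infty$ related to $CP^\infty$}\label{Bsec}

Let $P=RP^\infty$ with trivial action, and let $G_N=\pi_N(T\w\Sigma P)=\pi_N(E\w\Sigma P)$. In this section we find an associated graded group of $G_*$.

Let $B=S(\mathbb C^\infty)/\pm1$, with $C_2$ acting by conjugation, and put $F=E\w\Sigma B$. The fixed set of $B$ is $P\sqcup iP$, and $P\to B$ is an underlying equivalence. So there is a cofibration
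\begin{equation}\label{cof}
T\w\Sigma P\to F^{C_2}\to\Phi E\w\Sigma(P_+),
\end{equation}
whose second map factors through $\Phi F$.

Write $M_n=\pi_{2n}F^e$, $M=\bigoplus M_n$, $\Mb=M/2$, and $R=\F[v_1,v_2]$. Subscripts on these denote half the topological degree. The description of $M$ in the next lemma is classical; see \cite{JW}.

\begin{lem}\label{Mlem}
The spectrum $F$ is strongly even, and there are elements $\b_i\in M_i$, for $i\ge1$, with the following properties.
\begin{enumerate}[(a)]
\item $M$ is the direct sum of cyclic groups of order $2^i$ generated by the $v_2^j\b_i$, and $2^{i-1}\b_i=v_1^{i-1}\b_1$. The elements killed by $2$ form the free $R$-module $R\b_1$.
\item On $\Mb$, multiplication by $v_1$ has image $v_2\Mb$ and kernel $K=\F[v_2]\{\b_1,\b_2\}$. In $\Mb$, the element $v_1^ev_2^j\b_i$ vanishes if $i\le2e$. Otherwise it is $v_2^{j+e}\b_{i-2e}$ plus terms with a smaller subscript on $\b$.
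\end{enumerate}
\end{lem}

\begin{proof}
The space $B$ is the circle bundle of the square of the canonical Real line bundle over $CP^\infty$. Smashing $E$ with $CP^\infty$ and with the Thom space of this square gives a cofibration $W\to W'\to F$. By the Real orientation, $W$ and $W'$ are each equivalent to $\bigvee_{i\ge1}\Sigma^{i\rho}E$. On underlying homotopy, the first map is the cap product with $[2](\xi)$. It sends the $i$th generator to
\begin{equation}\label{rel}
2\b_i+c_1\b_{i-1}+c_2\b_{i-2}+\dots+c_{i-1}\b_1,
\end{equation}
where the $\b_i$ are the generators for $W'$. This map is injective, and $\pi_{n\rho-1}E=\pi_{n\rho-2}E=0$. So the long exact sequence shows that $F$ is strongly even, and that $M$ is presented by the relations (\ref{rel}).

Filtering $M$ by the subscript of $\b$ gives quotients $R\b_i$ that are free over $R$. Hence $R\b_1$ is a free submodule, and the order of $M_n$ is the product of the numbers $2^i$ over the pairs $(i,j)$ with $i\ge1$, $j\ge0$, and $i+3j=n$. Multiplying (\ref{rel}) by $2^{i-2}$ shows inductively that $2^{i-1}\b_i=v_1^{i-1}\b_1$. So $v_2^j\b_i$ has order $2^i$. The elements of order 2 in these cyclic groups are independent, so their sum is direct. By counting, it is all of $M$. This proves (a).

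Let $\xi$ act $\pi_*E^e$-linearly on $M$ by $\xi\b_i=\b_{i-1}$, with $\b_0=0$. This operator is onto and locally nilpotent, and $\sum c_j\xi^j$ acts as 0. Each $c_j$ with $j>0$ is a multiple of $v_1$ plus a multiple of a power of $v_2$. So on $\Mb$ we have $v_1\xi\theta=v_2\xi^3\theta'$, for power series $\theta,\theta'\in R[[\xi]]$ with constant term 1. Since $\xi$ is onto, $v_1=v_2\xi^2\theta'\theta^{-1}$ on $\Mb$. This proves (b).
\end{proof}

By (\ref{E2}) and Lemma \ref{Mlem}(a), the slice spectral sequence of $F$ has
$$\E_2=M[a,u]/(2a)\ \oplus\ R[a,u]\,b,$$
where $b$ is the class of index $(1,1,0)$ given by $\b_1$.

\begin{prop}\label{Einf}
For $F$, the part of $\E_\infty$ with a given value of $r$ is as follows.
\begin{align*}
r=4k:\quad&u^{2k}M[a]/(2a,a^3v_1);\\
r=4k+1:\quad&u^{2k}v_1R\{1,a,a^2\}b,\ \text{ plus }\ u^{2k}\bigl(\F[a,v_2]/(a^7v_2)\bigr)b\ \text{ if $k$ is even};\\
r=4k+2:\quad&2u^{2k+1}M,\ \text{ extended by }\ u^{2k+1}K[a]/(a^7v_2)\ \text{ if $k$ is even};\\
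r=4k+3:\quad&0.
\end{align*}
\end{prop}

\begin{proof}
We use the module structure over the spectral sequence of $E$, and the fact that $d_{2m+1}$ vanishes on classes with $r\le m$.

For $y$ with $r\le1$, we have $d_3(u^ky)=ku^{k-1}a^3v_1y$. By Lemma \ref{Mlem}, the homology is the free $\F[u^2]$-pattern, that is, the sum of the $u^{2k}$-multiples, on the three groups
$$M[a]/(2a,a^3v_1),\qquad \bigl(R[a]/(a^3v_1)\bigr)b,\qquad 2uM\text{ extended by }uK[a].$$
These have $r\le2$. Hence $d_5=0$, and $d_7(u^{2k}y)=ku^{2k-2}a^7v_2y$ for $y$ in one of them. Multiplication by $a^7v_2$ is zero on the first, because $v_2\Mb=v_1\Mb$. Its kernel is $v_1R\{1,a,a^2\}b$ on the second and $2uM$ on the third. So $\E_8$ is as stated.

Every class in $\E_8$ is a power of the permanent cycle $u^4$ times a class with $r\le6$. Those with $r\le4$ support no further differential. Those with $r=5$ or 6 are products of $u^2v_1$ or $2u^3$ with classes having $r\le1$. So $\E_8=\E_\infty$.
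\end{proof}

Call an element or class \emph{nilpotent} if a power of $a$ kills it.

\begin{prop}\label{sub}
The map $G_N\to\pi_NF$ is injective, and its image contains all nilpotent elements. The associated graded group of the image consists of all classes with $s=0$ and the nilpotent classes with $s>0$.
\end{prop}

\begin{proof}
Everything vanishes for $N\le0$, so let $N>0$. Put $\epsilon=1$ if $N=2$, $N=4$, or $8\mid N$, and $\epsilon=0$ otherwise. Let $G'\subset\pi_NF$ be the image of $G_N$. Let $\Gamma\subset\pi_NF$ be the subgroup of nilpotent elements, which is the kernel of $\pi_NF\to\pi_N\Phi F$. By (\ref{cof}), $\Gamma\subset G'$. We estimate three indices.

First, $\pi_N(\Phi E\w\Sigma(P_+))$ has dimension $\lceil N/8\rceil$ by Lemma \ref{key}. So
$$[\pi_NF:G']\le2^{\lceil N/8\rceil}.$$

Second, the map $G_N\to\pi_N\Phi F$ factors through $\iota_*:G_N\to H_N(\Sigma P)$, by the same lemma. Since $\sq^1$, $\sq^2$, and $\sq^4$ kill $\iota$, the Cartan formula shows that the image of $\iota_*$ pairs trivially with the images of these operations. The generator of $H^m(P)$ lies in one of these images unless $m=1$, $m=3$, or $m\equiv7\pmod8$. So
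$$[G':\Gamma]\le2^\epsilon.$$

Third, by Proposition \ref{Einf}, the $N$-stem of $\E_\infty$ modulo nilpotent classes has the following basis. There are $\lceil N/8\rceil$ classes $a^su^{2k}\b_{4k+s}$ with $s>0$ and $8k+s=N$. When $\epsilon=1$ there is one more, with $s=0$, namely $b$, $u\b_2$, or $u^{N/4}\b_{N/2}$. A nilpotent element has a nilpotent leading term, so
$$[\pi_NF:\Gamma]\ge2^{\lceil N/8\rceil+\epsilon}.$$

All three estimates are therefore equalities. By the first, the second map in (\ref{cof}) is onto in every degree, and so the first map is injective. By the third, the leading terms of $\Gamma$ are all the nilpotent classes. By the second, if $\epsilon=1$ then some $z\in G_N$ has $\iota_*z\ne0$, and hence $\res z\notin(2,v_1,v_2)M$. The leading term of $z$ has $s=0$ and is not nilpotent, and it accounts for the rest of $G'$.
\end{proof}

From now on we regard $G_N$ as a subgroup of $\pi_NF$. The generator of $G_2=\Z/2$ will also be called $b$.

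\begin{cor}\label{gr}
The associated graded group of $G_*$ consists of the \emph{regular} classes
$$\begin{array}{c|l}
\text{\rm stem}&\\ \hline
8k&u^{2k}M_{4k}\\
8k+1&au^{2k}v_1\Mb_{4k}\\
8k+2&a^2u^{2k}v_1\Mb_{4k+1}\ \oplus\ u^{2k}v_1R_{4k-1}b\\
8k+3&au^{2k}v_1R_{4k}b\\
8k+4&2u^{2k+1}M_{4k+2}\ \oplus\ a^2u^{2k}v_1R_{4k+1}b
\end{array}$$
together with one \emph{sporadic} class in each stem congruent mod $48$ to one listed below. The sporadic classes are the $D^l$-multiples of $y$, $\nu y$, and, where three stems are listed, $\nu^2y$.
$$\begin{array}{ll|ll|ll}
y&\text{\rm stems}&y&\text{\rm stems}&y&\text{\rm stems}\\ \hline
b&2,5,8&au^4v_2^3b&19,22&a^2u^8v_2^6b&36,39\\
u\b_2&4,7,10&u^5v_2^3\b_1&20,23,26&au^9v_2^6\b_1&37,40\\
a^2uv_2\b_1&6,9&au^5v_2^3\b_2&21,24&a^2u^9v_2^6\b_2&38,41
\end{array}$$
\end{cor}

\begin{proof}
Impose $n=r+s$ in Proposition \ref{Einf} and apply Proposition \ref{sub}. The sporadic classes come from the two terms present only for even $k=2m$. They are the $a^su^{4m}v_2^jb$ with $3j=8m+s$ and the $a^su^{4m+1}v_2^j\b_e$ with $3j+e=8m+2+s$, where $s\le6$ and $e\in\{1,2\}$. The table lists the solutions with $m\le2$, and $D$ adds $(3,8)$ to $(m,j)$.
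\end{proof}

\section{The groups $\tmf(3)_*(RP^\infty)$}\label{Psec}

The following is \cite[Theorem 5.1]{DM}. In it, $(i,j)$ ranges over pairs with $i\ge1$, $j\ge0$, and $i\equiv j\pmod2$. The \emph{type} of such a pair is $(i,\,j\bmod8)$. An element $x_N$ lies in stem $N$.

\begin{thm}\label{main}
The group $\pi_*(X\w\tmf\w\Sigma P)$ is the direct sum of the cyclic groups generated by the following elements. Those in {\rm(b)--(e)} have order $2$.
\begin{enumerate}[(a)]
\item An element $g_{i,j}$ in stem $2i+6j$ for each pair. Its order is $2^{i+1}$ for the types $(1,1)$, $(2,0)$, and $(1,3)$, and $2^i$ otherwise.
\item For $i\equiv j\pmod4$: the element $\eta g_{i,j}$, if $i\ge3$ or the type is $(1,1)$ or $(2,6)$; and the element $\eta^2g_{i,j}$, if $i\ge5$ or the type is $(3,3)$ or $(4,0)$.
\item For $i\equiv j+2\pmod4$: an element $b_{i,j}$ in stem $2i+6j-2$, and also $\eta b_{i,j}$, if $i\ge3$ or the type is $(2,0)$; and an element $b'_{i,j}$ in stem $2i+6j-1$, if the type is $(1,3)$ or $(2,4)$.
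\item Elements $x_{8k+2}$ for $k\ge1$.
\item The products of $D^l$, for $l\ge0$, with each of
\begin{gather*}
\nu b_{2,0},\quad \nu g_{2,0},\quad x_6,\quad x_{21},\quad \nu x_{21},\quad \nu b'_{1,3},\quad \nu g_{1,3},\\
x_{36},\quad \nu x_{36},\quad x_{37},\quad \nu x_{37},\quad x_{38}.
\end{gather*}
\end{enumerate}
In {\rm(c)}, the product $\eta^2b_{i,j}$, respectively $\eta b'_{i,j}$, is the element of order $2$ in the group generated by $g_{i,j}$. Also $\nu x_6=\eta g_{1,1}$ and $\nu x_{38}=\eta g_{2,6}$. Multiplication by $D$ adds $8$ to $j$ in {\rm(a)--(c)}, and so acts freely on all the generators outside {\rm(d)}.
\end{thm}

By Theorem \ref{Xthm}, the group in question is $G_*$. The next lemma settles the extensions in Corollary \ref{gr}.

\begin{lem}\label{trlem}
For $r\ge n$, let $\tr_r$ denote the transfer $M_n\to\pi_{n\rho+r(1-\sigma)}F$.
\begin{enumerate}[(a)]
\item The kernel of $\tr_{4k}$ is $R_{n-1}\b_1$ if $k$ is even, and $v_1R_{n-2}\b_1$ if $k$ is odd.
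\item The kernel of $\tr_{4k+1}$ is $2M_n$ if $k$ is odd.
\item The map $\tr_{4k+2}$ is injective.
\end{enumerate}
When $r=n$, the image of $\tr_r$ lies in $G_{2n}$.
\end{lem}

\begin{proof}
By (\ref{les}), the kernel of $\tr_r$ is the image of restriction from degree $n\rho+(r+1)(1-\sigma)$. This is $\E_\infty^{n,r+1,0}$, which is given by Proposition \ref{Einf}. Transfers are killed by $a$, so the last claim follows from Proposition \ref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Whenever a choice is needed, we make it for $j<8$ and extend it by multiplying by $D$. Let $x_6$, $x_{21}$, $x_{37}$, and $x_{38}$ be the nonzero elements in their stems, and let $x_{36}=a^2[u^8v_2^6]b$. All five have order 2.

\medskip\noindent\emph{Stem $8k$.} Here $i+3j=4k$. For $i\le4$, the integer $k$ is odd exactly for the types $(1,1)$, $(2,6)$, $(3,3)$, and $(4,0)$.

Restriction maps $G_{8k}$ onto $M_{4k}$. Its kernel has order 2 in stems 8, 24, and 40 mod 48, and is otherwise 0. Choose $g_{i,j}$ restricting to $v_2^j\b_i$. By (\ref{frob}) and Lemma \ref{Mlem}(a),
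$$2^ig_{i,j}=\tr_{4k}(v_1^{i-1}v_2^j\b_1).$$
By Lemma \ref{trlem}(a), this is nonzero exactly for type $(1,1)$, which occurs in the stems 8 mod 48. There it generates the kernel, and $g_{i,j}$ has order 4. In stems 24 and 40 mod 48 the extension splits, and the kernel is generated by $D^l\nu x_{21}$ or $D^l\nu x_{37}$.

\medskip\noindent\emph{Stems $8k+1$ and $8k+2$, with $s>0$.} Keep $i+3j=4k$. For $e=1,2$ and $i>2e$, the element $\eta^eg_{i,j}$ has leading term $a^eu^{2k}v_1^ev_2^j\b_i$. For $k\ge1$, let $x_{8k+2}$ be $a^2v_1$ times an element detected by the permanent cycle $u^{2k}\b_{4k+1}$. It is killed by 2 and by $a$, and so lies in $G_*$. By Lemma \ref{Mlem}(b), the leading terms of all these elements form a basis of the regular classes with $s>0$.

The sporadic classes with $s>0$ lie in stems 9, 41, 10, and 26 mod 48. These are the stems of $\eta g_{i,j}$ for the types $(1,1)$ and $(2,6)$, and of $\eta^2g_{i,j}$ for the types $(4,0)$ and $(3,3)$. In each case $k$ is odd and $i\le2e$, so the expected leading term vanishes. On the other hand, (\ref{frob}) gives
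$$a\eta\,g_{i,j}=\tr_{4k+1}(v_2^j\b_i),\qquad \eta^2g_{i,j}=\tr_{4k+1}(v_1v_2^j\b_i).$$
By Lemma \ref{trlem}(b), the first is nonzero, and so is the second when $i\ge3$. So each of the four products is the unique nonzero element with $s>e$ in its stem, and is detected by the sporadic class. This gives (b), (d), and the relations $\nu x_6=\eta g_{1,1}$ and $\nu x_{38}=\eta g_{2,6}$.

\medskip\noindent\emph{Stem $8k+2$, with $s=0$, and stem $8k+3$.} From here on $i+3j=4k+2$. For $i\le2$, the integer $k$ is even for the types $(1,3)$ and $(2,0)$, and odd for the types $(1,7)$ and $(2,4)$. Put
\begin{align*}
b_{i,j}&=[u^{2k}v_1^{i-2}v_2^j]\,b&&\text{if $i\ge3$, or if $i=2$ and $k$ is even},\\
b'_{i,j}&=a[u^{2k}v_1^{i-1}v_2^j]\,b&&\text{if $i\ge2$, or if $i=1$ and $k$ is even}.
\end{align*}
These are $\pi_*T$-multiples of $b$, so they lie in $G_*$ and are killed by 2. Their leading terms form a basis of the classes that remain in these stems, including the sporadic ones in stems 2 and 19 mod 48. Whenever $b_{i,j}$ is defined, $b'_{i,j}=\eta b_{i,j}$. The other $b'_{i,j}$ have type $(1,3)$ or $(2,4)$. This gives the list (c). In all cases, (\ref{frob}) gives
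\begin{equation}\label{etab}
\eta b'_{i,j}=\tr_{4k+2}(v_1^{i-1}v_2^j\b_1)=2^{i-1}\tr_{4k+2}(v_2^j\b_i).
\end{equation}

\medskip\noindent\emph{Stem $8k+4$.} By Lemma \ref{Mlem}(a), the regular classes form a group of the same order as $M_{4k+2}$. By Lemma \ref{trlem}(c), the transfer therefore embeds $M_{4k+2}$ in $G_{8k+4}$, with index 2 in stems 4, 20, and 36 mod 48, and with index 1 otherwise. Except for the types $(2,0)$ and $(1,3)$, put $g_{i,j}=\tr_{4k+2}(v_2^j\b_i)$, which has order $2^i$.

The two excluded types occur in stems 4 and 20 mod 48. There the sporadic class provides an element $g_{i,j}$ restricting to $v_2^j\b_i$. It is not a transfer, since transfers restrict into $2M$, and $2g_{i,j}=\tr_{4k+2}(v_2^j\b_i)$. So it replaces that summand by one of order $2^{i+1}$.

In stems 36 mod 48, the element $D^lx_{36}$ is not a transfer, since $a^3u^{12l+8}v_2^{8l+6}b\ne0$ in $\E_\infty$. So it splits off. The claims about $\eta^2b_{i,j}$ and $\eta b'_{i,j}$ now follow from (\ref{etab}).

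\medskip\noindent\emph{Stems $8k+5$, $8k+6$, and $8k+7$.} Only sporadic classes occur, in stems 5, 6, 7, 21, 22, 23, 37, 38, and 39 mod 48. By Corollary \ref{gr}, they detect the $D^l$-multiples of $\nu b_{2,0}$, $x_6$, $\nu g_{2,0}$, $x_{21}$, $\nu b'_{1,3}$, $\nu g_{1,3}$, $x_{37}$, $x_{38}$, and $\nu x_{36}$, respectively. This completes (e).
\end{proof}

\begin{rmk}\label{dict}{\rm
In \cite{DM}, the generator $g_{i,j}$ is named $a^iv_2^j$ or $2a^iv_2^j$, with a symbol $a$ unrelated to our Euler class. Each generator there also has a height, its position in a chart made by superimposing two Adams charts, one of them shifted. We do not reconstruct those Ext charts. The same numbers result from counting the factors $2$, $v_1$, and $v_2$ in our leading terms:
$$\begin{array}{l|l|l}
\text{generator}&\text{leading term}&\text{height}\\ \hline
g_{i,j},\ i\equiv j\ (4)&u^{2k}v_2^j\b_i&j\\
g_{i,j},\ \text{types }(2,0),(1,3)&u^{2k+1}v_2^j\b_i&j\\
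g_{i,j},\ \text{type }(1,7)&a^2u^{2k}v_1v_2^jb&j+1\\
\text{other }g_{i,j}&2u^{2k+1}v_2^j\b_i&j+1\\
b_{i,j}&u^{2k}v_1^{i-2}v_2^jb&i+j-2\\
b'_{i,j}&au^{2k}v_1^{i-1}v_2^jb&i+j-1\\
x_{8k+2}&a^2u^{2k}v_1\b_{4k+1}&1
\end{array}$$
The third line is checked by multiplying by $v_1$ and using (\ref{frob}). By Corollary \ref{gr}, the elements $x_6$, $x_{21}$, $x_{36}$, $x_{37}$, and $x_{38}$ have heights $1$, $3$, $6$, $6$, and $6$. The factors $\eta$ and $\nu$ in (b), (c), and (e) each add $1$, and $D$ adds $8$.}
\end{rmk}

\end{document}
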